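\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sy}{\mathcal S}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Existence of Multivariate Gamma Distributions}
\centerline{\large\bf under Off-Diagonal Rank Constraints}

\begin{quotation}
\noindent{\it Abstract:}
The multivariate gamma distribution is the law of the diagonal of a Wishart matrix. For non-integer degrees of freedom $\nu$ it may fail to exist, and the general sufficient condition, due to Royen, requires $\nu$ to be about half the dimension $p$. This paper gives dimension-free conditions in terms of the ranks of the off-diagonal blocks of the covariance matrix. When these ranks are at most $w$ along some ordering of the variables, existence for all such matrices holds if and only if $\nu$ is an integer or $\nu\ge w$. When they are at most $w$ along a hierarchy, the exact thresholds are $1$, $2$ and $4$ for $w=1,2,3$, and the threshold lies between $\lceil 3w/2\rceil-1$ and $2w-2$ for larger $w$. Sharp results are also obtained for sparse precision matrices and for the joint law of diagonal blocks. The threshold for unrestricted covariance matrices is not determined.
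\end{quotation}

\section{Introduction}

Let $\Sigma$ be a $p\times p$ covariance matrix. The multivariate gamma, or chi-square, distribution with $\nu$ degrees of freedom (Krishnamoorthy and Parthasarathy, 1951) is defined by the Laplace transform
\begin{equation}\label{lt}
\E\exp\Big(-\sum_{i=1}^p t_iY_i\Big)=\det(I+2\Sigma T)^{-\nu/2},\qquad T=\diag(t_1,\dots,t_p),\ t_i\ge0 .
\end{equation}
When $\nu$ is a positive integer, $Y$ is the sum of the coordinatewise squares of $\nu$ independent $N(0,\Sigma)$ vectors. Non-integer values are needed when the shape of dependent gamma margins is a free parameter. They also arise for permanental vectors (Vere-Jones, 1997) and in the gamma version of the Gaussian correlation inequality (Royen, 2014).

Existence is a basic difficulty for this family, because \eqref{lt} need not be the transform of a probability measure. Griffiths (1984) and Bapat (1989) showed that, for nonsingular $\Sigma$, every $\nu>0$ is allowed exactly when $\Sigma^{-1}$ becomes an M-matrix after sign changes. At the other extreme, only integers are allowed for all $\Sigma$ of all sizes (Br\"and\'en, 2012; see also Scott and Sokal, 2014). Between these cases, Royen (2016) proved that $\nu>\lfloor(p-1)/2\rfloor$ always suffices, and that $\nu>m-1$ suffices when $\Sigma$ is a diagonal covariance matrix plus $m$ common factors. He also gave a refinement involving the rank of one off-diagonal block.

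These bounds grow with the size of the model for many common covariance structures, including long time series, nested factor models and spatial Markov fields. The present paper treats such structures through the ranks of their off-diagonal blocks. For sequential structures we find the exact set of degrees of freedom. For hierarchical structures we find it for ranks up to three, and bound the threshold within a factor $4/3$ in general. The exact thresholds for ranks two and three require an argument that works where the underlying Wishart matrix does not exist. For planar Markov fields we show that the threshold has order $\sqrt p$.

A related but broader problem is to find the threshold for an arbitrary $p\times p$ matrix. We do not solve that problem, and our sufficient conditions do not improve Royen's bound for a matrix without structure.

Section 2 presents the results for the three covariance structures. Section 3 extends them to diagonal blocks. Section 4 relates them to earlier work, and Section 5 lists what remains open. All proofs are in the supplementary material that follows.

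\section{Structured Covariance Matrices}

\begin{definition}
A number $\nu>0$ is \emph{admissible} for $\Sigma$ if \eqref{lt} is the Laplace transform of a probability measure on $[0,\infty)^p$. It is admissible for a class of matrices if it is admissible for every member.
\end{definition}

For an integer $k\ge0$, write
\[
\G_k=\{1,2,3,\dots\}\cup\{\nu>0:\nu\ge k\}.
\]
The benchmark for all our results is the existence theorem for the full Wishart matrix (Gindikin, 1975; Faraut and Kor\'anyi, 1994, Theorem VII.3.1).

\begin{theorem}[Gindikin]\label{gind}
Let $\Lambda$ be a positive definite $b\times b$ matrix and $\nu>0$. The function $\Xi\mapsto\det(I+2i\Lambda\Xi)^{-\nu/2}$ is the characteristic function of a probability measure on the symmetric matrices if and only if $\nu\in\G_{b-1}$. In that case the measure is the Wishart law. It is carried by the positive semidefinite matrices, and by the positive definite ones if $\nu>b-1$.
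\end{theorem}

For $S\subseteq\{1,\dots,p\}$, the \emph{cut rank} of $S$ is
\[
\rho(S)=\rank\Sigma[S,S^c].
\]
It counts the nonzero canonical correlations between the variables in $S$ and the others, and does not depend on the diagonal of $\Sigma$. The two width parameters below are real-matrix versions of linear rank-width and rank-width; see Oum and Seymour (2006) for the latter. All classes in this section consist of positive definite matrices, of arbitrary size unless $p$ is specified.

\subsection{Sequential structure}

\begin{definition}
$\Sigma$ has \emph{linear rank-width} at most $w$ if the variables can be ordered so that $\rho(\{1,\dots,j\})\le w$ for all $j$.
\end{definition}

\begin{theorem}\label{chain}
Let $w\ge1$. A number $\nu>0$ is admissible for the class of matrices of linear rank-width at most $w$ if and only if $\nu$ is an integer or $\nu\ge w$. For each other value, a counterexample exists with $p=(w+1)(w+2)/2$.
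\end{theorem}

Thus the past and the future may interact through $w$ directions at every time point, and $w$ degrees of freedom suffice however many variables there are. For a given ordering, the condition is checked by computing $p-1$ ranks.

\begin{example}
Let $\Sigma$ be the covariance matrix of $p$ consecutive values of a stationary causal ARMA$(r,s)$ process. Its autocovariances satisfy $\gamma(h)=\sum_{l\le r}\phi_l\gamma(h-l)$ for $h>s$. Hence the Hankel matrix $(\gamma(i+j+1))_{i,j\ge0}$ has rank at most $\max(r,s)$. Every $\nu\ge\max(r,s)$ is therefore admissible, for all $p$.
\end{example}

\begin{example}
Let $\Sigma=aa^T+\sum_{g=1}^Gb_gb_g^T+\Psi$, where $\Psi$ is diagonal and the vectors $b_g$ have disjoint supports. This is the bifactor structure. List the variables group by group. Each cut then splits at most one group, so every $\nu\ge2$ is admissible. The bound based on the number of factors requires $\nu>G$.
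\end{example}

\subsection{Hierarchical structure}

Consider a rooted binary tree whose leaves are the $p$ variables, and let $S_v$ be the set of leaves below the node $v$.

\begin{definition}
$\Sigma$ has \emph{rank-width} at most $w$ if there is such a tree with $\rho(S_v)\le w$ for all $v$.
\end{definition}

\begin{theorem}\label{tree}
Let $\mathcal A_w$ be the set of $\nu$ admissible for the class of matrices of rank-width at most $w$. Then
\[
\mathcal A_1=\G_1,\qquad \mathcal A_2=\G_2,\qquad \mathcal A_3=\G_4,
\]
and for every $w\ge2$,
\[
\G_{2w-2}\subseteq\mathcal A_w\subseteq\G_{\lceil3w/2\rceil-1}.
\]
\end{theorem}

In words, replacing an ordering by a hierarchy costs nothing for $w\le2$, and raises the threshold for every $w\ge3$.

\begin{remark}
At each node of the tree, two spaces of dimension $w$ are merged. Simulating a Wishart matrix on their sum requires $\nu\ge2w-1$. For $2w-2<\nu<2w-1$ that matrix does not exist. However, the rest of the model does not use one linear combination of its entries, and we show that integrating this combination out restores positivity (Lemmas \ref{parab} and \ref{triple}). This step closes the gap for $w=2$ and $w=3$.
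\end{remark}

\subsection{Sparse precision matrices}

The \emph{precision graph} of $\Sigma$ joins $i\ne j$ when $(\Sigma^{-1})_{ij}\ne0$. If it is a forest, every $\nu>0$ is admissible by the Griffiths--Bapat criterion. The next theorem covers all larger treewidths.

\begin{theorem}\label{tw}
Let $w\ge2$. A number $\nu>0$ is admissible for the class of matrices whose precision graph has treewidth at most $w$ if and only if $\nu\in\G_w$.
\end{theorem}

\begin{theorem}\label{planar}
Consider the $p\times p$ matrices with a planar precision graph. Every $\nu\ge3.182\sqrt p$ is admissible for this class, and no non-integer $\nu\le\sqrt{2p}-5/2$ is.
\end{theorem}

Hence the threshold for planar Gaussian Markov fields has exact order $\sqrt p$.

\section{Extensions to Diagonal Blocks}

The joint law of the diagonal blocks of a Wishart matrix is the matrix analogue of the multivariate gamma law; see Jensen (1970). Partition $\Sigma$ into $k\times k$ blocks of size $w$.

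\begin{definition}
A number $\nu>0$ is \emph{block admissible} for $\Sigma$ if there are random positive semidefinite $w\times w$ matrices $W_1,\dots,W_k$ such that
\begin{equation}\label{blk}
\E\exp\Big(-\sum_i\tr A_iW_i\Big)=\det\{I+2\Sigma\diag(A_1,\dots,A_k)\}^{-\nu/2}
\end{equation}
for all positive semidefinite $A_1,\dots,A_k$.
\end{definition}

\begin{theorem}\label{blocks}
Let $\mathcal B_{k,w}$ be the set of $\nu$ that are block admissible for every positive definite $\Sigma$ with $k$ diagonal blocks of size $w$.
\begin{itemize}
\item[(a)] $\mathcal B_{3,1}=\G_1$, and $\G_{2w-2}\subseteq\mathcal B_{3,w}\subseteq\G_{\lceil3w/2\rceil-1}$ for $w\ge2$. In particular, $\mathcal B_{3,2}=\G_2$ and $\mathcal B_{3,3}=\G_4$.
\item[(b)] $\mathcal B_{4,w}=\G_{2w-1}$ for every $w\ge1$.
\end{itemize}
\end{theorem}

In part (b) the total dimension is $p=4w$, and the threshold $2w-1$ equals $\lfloor(p-1)/2\rfloor$. So Royen's bound cannot be lowered for four equal blocks.

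\section{Remarks}

\subsection{The unrestricted problem}

Royen (2016) asked whether, for $p\ge5$, some $\Sigma$ has an inadmissible value in the interval $(\lfloor(p-3)/2\rfloor,\lfloor(p-1)/2\rfloor)$. Theorem \ref{chain} with $w=2$ gives such matrices for $p=6$. For any $p$, it also shows that such a matrix must have linear rank-width at least $\lfloor(p-1)/2\rfloor$, which is within one of the largest possible value.

\subsection{Extensions}

\begin{itemize}
\item The laws \eqref{lt} are consistent under marginalization. If all finite submatrices of a covariance kernel have linear rank-width at most $w$, Kolmogorov's theorem gives a chi-square (permanental) process for every real $\nu\ge w$.
\item With $\alpha=\nu/2$, the moment $\E\prod_iY_i$ equals $2^p\sum_\pi\alpha^{\mathrm{cyc}(\pi)}\prod_i\Sigma_{i\pi(i)}$ (Vere-Jones, 1997). Each sufficient condition above therefore implies that this $\alpha$-permanent is nonnegative.
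\end{itemize}

\subsection{Connections}

Several ingredients of the proofs are known.
\begin{itemize}
\item Joining Wishart laws along a common margin is the construction of hyper Markov laws (Dawid and Lauritzen, 1993; Letac and Massam, 2007) and of the Wishart autoregressive process (Gouri\'eroux, Jasiak and Sufana, 2009). The sufficiency half of Theorem \ref{tw} is essentially contained in that construction. Salazar (2026) uses treewidth in the related problem for spanning-tree polynomials.
\item The margins along which we join are the predictor spaces of stochastic realization theory (Akaike, 1974). Lemma \ref{pair} is Royen's (2016) argument.
\item Reducing non-existence to Theorem \ref{gind} is the method of Br\"and\'en (2012) and Scott and Sokal (2014). The graphs used for Theorems \ref{tw} and \ref{planar} occur in Colin de Verdi\`ere (1998) and E.-Nagy, Laurent and Varvitsiotis (2014).
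\item The configuration in Lemma \ref{triple} also underlies the Bessel convolutions of R\"osler (2007), whose range corresponds to $\nu\ge2w-1$.
\end{itemize}
Wei (2026) proves positivity for all hyperbolic polynomials in $p$ variables at exponents of order $p^2$. For the determinants in \eqref{lt}, that range is contained in Royen's.

\section{Discussion}

This paper determines the admissible degrees of freedom for covariance matrices of bounded linear rank-width, of rank-width at most three, and with precision graphs of bounded treewidth. In each case the answer has the form of Gindikin's set, with a threshold that does not depend on the number of variables.

Two questions are left open. For rank-width $w\ge4$, and for three blocks of size $w\ge4$, a gap remains between $\lceil3w/2\rceil-1$ and $2w-2$. For unrestricted $p\times p$ matrices, the results discussed here place the threshold between $\sqrt{2p}-5/2$ and $\lfloor(p-1)/2\rfloor$, and we have not determined its order.

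\section*{Supplementary Materials}

Appendix A contains the preliminaries. Appendix B treats three subspaces. Appendices C and D prove the sufficiency and necessity statements, respectively.

\appendix

\section{Preliminaries}

Write $\Sigma$ as the Gram matrix of vectors $x_1,\dots,x_p$ in a Euclidean space. For a subspace $E$, let $\Sy(E)$ denote the self-adjoint operators with range in $E$, and $\Sy_+(E)$ the positive semidefinite ones. Call $\nu$ admissible for a family of subspaces $(E_1,\dots,E_k)$ if there are random $W_i\in\Sy_+(E_i)$ with
\begin{equation}\label{fam}
\E\exp\Big(-\sum_i\tr A_iW_i\Big)=\det\Big(I+2\sum_iA_i\Big)^{-\nu/2},\qquad A_i\in\Sy_+(E_i).
\end{equation}
In coordinates, this is \eqref{blk} for the Gram matrix of spanning lists of the $E_i$. Admissibility for $\Sigma$ is the case $E_i=\spn(x_i)$. Integers are always admissible, by the Gaussian construction. We use three further facts.
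\begin{itemize}
\item[F1] If $\nu$ is admissible for a family, it is admissible for any family whose members are subspaces of members of the first. Indeed, one compresses the $W_i$.
\item[F2] If all members lie in a space of dimension $b$, every $\nu\in\G_{b-1}$ is admissible. This follows from Theorem \ref{gind} and F1.
\item[F3] For fixed $\nu$, the set of positive semidefinite $\Sigma$ for which \eqref{blk} is a Laplace transform is closed. This is the continuity theorem for Laplace transforms.
\end{itemize}
We also use the standard fact that a family of laws whose Laplace transforms depend measurably on a parameter is a Markov kernel.

Let $X=(X_U,X_F)\sim N(0,\Sigma)$ with $\Sigma_{UU}$ nonsingular. Put $R=\Sigma_{UU}^{-1}\Sigma_{UF}$ and $\Lambda=\Sigma_{FF}-\Sigma_{FU}R$. For $A\succeq0$, Gaussian integration gives
\begin{equation}\label{reg}
\E(e^{-X^TAX}\mid X_U=u)=\det(I+2\Lambda A_{FF})^{-1/2}e^{-u^T\tilde Au}
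\end{equation}
for a symmetric matrix $\tilde A$. We have $\tilde A\succeq0$ because the left side is at most one. Integrating over $u$,
\begin{equation}\label{det}
\det(I+2\Sigma A)=\det(I+2\Lambda A_{FF})\det(I+2\Sigma_{UU}\tilde A).
\end{equation}

\begin{lemma}\label{glue}
Let $E,F_1,F_2$ be mutually orthogonal. For $k=1,2$, let $\mathcal E_k$ be a family of subspaces of $E\oplus F_k$ that has $E$ as a member. If $\nu$ is admissible for both families, it is admissible for their union.
\end{lemma}

\begin{proof}
Fix test operators for the members of $\mathcal E_k$ other than $E$. Let $A_k$ be their sum, and let $Z_k$ be the corresponding sum of traces in \eqref{fam}. Put $c_k=\det\{I+2(A_k)_{F_kF_k}\}$, and let $I+2\tilde A_k$ be the Schur complement of $I+2A_k$ on $E$. Then $\tilde A_k\succeq0$, and for $B\in\Sy_+(E)$,
\[
\det(I+2A_k+2B)=c_k\det(I+2\tilde A_k+2B).
\]
In both families, $W_E$ has transform $\det(I+2B)^{-\nu/2}$. Hence
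\[
\E\big(e^{-Z_k}e^{-\tr BW_E}\big)=\E\big(c_k^{-\nu/2}e^{-\tr\tilde A_kW_E}e^{-\tr BW_E}\big)
\]
for all $B\in\Sy_+(E)$. Uniqueness of Laplace transforms gives
\[
\E(e^{-Z_k}\mid W_E)=c_k^{-\nu/2}e^{-\tr\tilde A_kW_E}.
\]
Couple the two families so that they share $W_E$ and are conditionally independent given it. Their joint transform is
\[
\{c_1c_2\det(I+2\tilde A_1+2\tilde A_2+2B)\}^{-\nu/2}.
\]
The $F_1F_2$ block of $A_1+A_2+B$ vanishes, so this equals $\det(I+2A_1+2A_2+2B)^{-\nu/2}$.
\end{proof}

\begin{lemma}\label{pair}
If $\dim E\le b$ and $\dim E'\le b$, every $\nu\ge b-1$ is admissible for $(E,E')$.
\end{lemma}

\begin{proof}
For $\nu\ge b-1$ and positive semidefinite $\Lambda,\Omega$ of size at most $b$, there is a noncentral Wishart law with transform
\[
\det(I+2\Lambda B)^{-\nu/2}\exp[-\tr\{B(I+2\Lambda B)^{-1}\Omega\}];
\]
see Graczyk, Ma{\l}ecki and Mayerhofer (2018), and take limits for singular $\Lambda$. Let $U$ and $F$ index bases of $E$ and $E'$. Draw $V$ from the Wishart law with parameters $(\nu,\Sigma_{UU})$. Then draw the second matrix from the noncentral law with $\Omega=R^TVR$. For $A=\diag(A_U,B)$, the matrix in \eqref{reg} is $\tilde A=A_U+RB(I+2\Lambda B)^{-1}R^T$. So \eqref{det} shows that the joint transform is $\det(I+2\Sigma A)^{-\nu/2}$.
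\end{proof}

\section{Proofs for Three Subspaces}

For $0<\theta<1$, the function $(\det A)^{-\theta/2}$ of a $2\times2$ matrix is not the transform of a positive measure. The next lemma shows that smoothing along one parabola repairs this.

\begin{lemma}\label{parab}
Let $0<\theta<1$ and $j\in\mathbb R$. Let $C(\kappa)=C_0+\kappa C_1+\kappa^2C_2$, with symmetric $2\times2$ coefficients and $C_2\succ0$. Then
\[
\Phi_\theta(A)=(\det A)^{-\theta/2}\int_{\mathbb R}e^{j\kappa-\tr AC(\kappa)}\,d\kappa,\qquad A\succ0,
\]
is the Laplace transform of a positive measure on the symmetric $2\times2$ matrices.
\end{lemma}

\begin{proof}
After a congruence, $C_2=I$ and $C_1$ is diagonal. After a translation of the measure, $C(\kappa)=\diag\{(\kappa+d_1)^2,(\kappa+d_2)^2\}$. Write
\[
A=\begin{pmatrix}s_1&t\\t&s_2\end{pmatrix},\qquad Y=\begin{pmatrix}y_1&z\\z&y_2\end{pmatrix},\qquad a=\frac{\theta-1}2\in\Big(-\frac12,0\Big).
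\]
Define $\Phi_{\theta+2}$ by the same formula as $\Phi_\theta$. The integral over $\kappa$ does not involve $t$, so
\begin{equation}\label{dt}
\partial_t\Phi_\theta=\theta t\,\Phi_{\theta+2}.
\end{equation}
By the Wishart integral, $(\det A)^{-(\theta+2)/2}$ is a positive multiple of the transform of $(\det Y)^a1\{Y\succ0\}$. Hence $\Phi_{\theta+2}$ is the transform of $c\,g$, where $c>0$ and
\[
g(Y)=\int_{J\cap\{f>z^2\}}\{f(\kappa)-z^2\}^ae^{j\kappa}\,d\kappa .
\]
Here $f_i(\kappa)=y_i-(\kappa+d_i)^2$, $f=f_1f_2$ and $J=\{f_1>0,\ f_2>0\}$.

\medskip
\noindent\textbf{Step 1: $g$ is nonincreasing in $|z|>0$.}
Fix $y_1,y_2$. We may assume that $J$ is nonempty, in which case it is a bounded interval. The monic quartic $f$ is positive on $J$ and vanishes at its ends. For $0<s<\max_Jf$, the polynomial $f-s$ therefore has two roots $\kappa_-<\kappa_+$ in $J$, a root $\kappa_0$ to the left of $J$, and a root $\kappa_3$ to its right. These four roots are simple, so they depend smoothly on $s$. Put
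\[
\kappa=\frac{\kappa_-+\kappa_+}2+hu,\qquad h=\frac{\kappa_+-\kappa_-}2,\qquad D(u)=(\kappa-\kappa_0)(\kappa_3-\kappa).
\]
Then $f-s=h^2(1-u^2)D(u)$, and $D>0$ on $[-1,1]$. For complex $\beta$ with $\operatorname{Re}\beta>-1$, define
\[
G_\beta(s)=\int_{\kappa_-}^{\kappa_+}(f-s)^\beta e^{j\kappa}\,d\kappa=h^{2\beta+1}\int_{-1}^1(1-u^2)^\beta D(u)^\beta e^{j\kappa}\,du .
\]
The second expression is smooth in $s$, and its derivative in $s$ is holomorphic in $\beta$. Let $\varphi(u)=D(u)^{\beta-1}e^{j\kappa}$. For real $\beta>1$, differentiating the first expression gives
\[
G_\beta'(s)=-\beta h^{2\beta-1}\int_{-1}^1(1-u^2)^{\beta-1}\varphi\,du .
\]
Integrating the derivative of $u(1-u^2)^\beta\varphi(u)$ over $[-1,1]$ turns this into
\begin{equation}\label{ibp}
G_\beta'(s)=-\frac{h^{2\beta-1}}2\int_{-1}^1(1-u^2)^\beta\{(2\beta+1)\varphi(u)+u\varphi'(u)\}\,du .
\end{equation}
Both sides are holomorphic for $\operatorname{Re}\beta>-1$, so \eqref{ibp} holds at $\beta=a$.

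At $\beta=a$ we have $2\beta+1>0$. Also, $\varphi$ is the product of an exponential and negative powers of two positive affine functions. It is therefore log-convex, hence convex, and
\[
\int_{-1}^1(1-u^2)^au\varphi'(u)\,du=\int_0^1(1-u^2)^au\{\varphi'(u)-\varphi'(-u)\}\,du\ge0 .
\]
Thus $G_a'\le0$. Now $g=G_a(z^2)\ge0$ for $0<z^2<\max_Jf$, and $g=0$ for $z^2\ge\max_Jf$. This proves Step 1.

\medskip
\noindent\textbf{Step 2: positivity away from $z=0$.}
The function $\Phi_\theta$ is holomorphic on the tube $\operatorname{Re}A\succ0$, and $\Xi\mapsto\Phi_\theta(I+i\Xi)$ is bounded. Let $q$ be the tempered distribution with this Fourier transform, for the kernel $e^{-i\tr\Xi Y}$. The integrable function $\tilde g=c\,g\,e^{-\tr Y}$ has Fourier transform $\Phi_{\theta+2}(I+i\Xi)$. Since $\tr AY=s_1y_1+s_2y_2+2tz$, equation \eqref{dt} becomes
\[
zq=-\frac\theta4\,\partial_z\tilde g .
\]
For a smooth, compactly supported $\psi\ge0$, it follows that
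\[
\langle q,z^2\psi\rangle=\frac\theta4\int\tilde g\,\partial_z(z\psi)\,dY .
\]
By Step 1, for fixed $y_1,y_2$ the function $\tilde g$ is almost everywhere a positive mixture of indicators of intervals $[-r,r]$ in $z$. Each such indicator contributes $r\{\psi|_{z=r}+\psi|_{z=-r}\}\ge0$. Hence $\langle q,z^2\psi\rangle\ge0$.

\medskip
\noindent\textbf{Step 3: positivity everywhere.}
The function $(1-e^{-nz^2})/z^2$ is smooth and nonnegative. So Step 2 gives
\[
\langle q,\psi\rangle\ge\langle q,\psi e^{-nz^2}\rangle .
\]
Multiplication by $e^{-nz^2}$ averages $\Phi_\theta(I+i\Xi)$ over a Gaussian shift of $\Xi_{12}$, with variance proportional to $n$. This function is bounded, and it tends to zero as $|\Xi_{12}|\to\infty$ with the diagonal of $\Xi$ fixed. The Fourier transform of $\psi$ is integrable, so dominated convergence gives $\langle q,\psi e^{-nz^2}\rangle\to0$.

Thus $q$ is a positive measure. It is finite because its Fourier transform is bounded and continuous. That transform extends holomorphically to the tube, so the corresponding exponential moments of $q$ are finite and are given by the extension. Therefore $e^{\tr Y}q$ has Laplace transform $\Phi_\theta(A)$ for all $A\succ0$.
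\end{proof}

\begin{lemma}\label{triple}
Let $w\ge2$. If $E_1,E_2,E_3$ have dimensions at most $w$ and $E_3\subseteq E_1+E_2$, then every $\nu\ge2w-2$ is admissible for $(E_1,E_2,E_3)$.
\end{lemma}

\begin{proof}
Integers and values $\nu\ge2w-1$ are covered by F2. So let $\nu=m+\theta$, with $m=2w-2$ and $0<\theta<1$.

\medskip
\noindent\textbf{Reduction.}
Choose spanning lists $a,b,c$ of length $w$ for the three spaces. Then $c=Pa+Qb$ for some $w\times w$ matrices $P,Q$. By F3, we may perturb so that $P$, $Q$ and the Gram matrix of $(a,b)$ are nonsingular. After changing the bases $a$ and $b$, we have $c_i=a_i+b_i$. Let $\Sigma$ now denote the Gram matrix of $(a,b)$.

It suffices to find a random symmetric $2w\times2w$ matrix $W$ such that
\begin{equation}\label{goal}
\E e^{-\tr AW}=\det(I+2\Sigma A)^{-\nu/2}
\end{equation}
for all matrices of the form
\[
A=\begin{pmatrix}A_1+A_3&A_3\\A_3&A_2+A_3\end{pmatrix},\qquad A_1,A_2,A_3\succeq0 .
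\]
Indeed, $W_{aa}$, $W_{bb}$ and $W_{aa}+W_{ab}+W_{ba}+W_{bb}$ then have the required joint transform. Each of them has a Wishart law, and so is positive semidefinite.

Let $F$ index $(b_1,b_2)$, and let $U$ index the other $m$ vectors. Let $N$ be the $m\times2$ matrix with $N_{a_1b_2}=1$, $N_{a_2b_1}=-1$ and all other entries zero. It has rank two. Since $A_3$ is symmetric,
\begin{equation}\label{null}
\tr(A_{FU}N)=0 .
\end{equation}

\medskip
\noindent\textbf{The integer part.}
Take $R$ and $\Lambda\succ0$ as in Appendix A. Let $V\succ0$ be Wishart with parameters $(\nu,\Sigma_{UU})$. Given $V$, let $\Gamma$ be the $m\times2$ matrix $V^{1/2}R$ plus independent $N(0,\Lambda)$ rows. Put
\[
W^0=\begin{pmatrix}V&V^{1/2}\Gamma\\\Gamma^TV^{1/2}&\Gamma^T\Gamma\end{pmatrix}.
\]
Applying \eqref{reg} to each row of $(V^{1/2},\Gamma)$ gives
\[
\E(e^{-\tr AW^0}\mid V)=\det(I+2\Lambda A_{FF})^{-m/2}e^{-\tr\tilde AV}.
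\]
By \eqref{det},
\begin{equation}\label{bart}
\det(I+2\Sigma A)^{-\nu/2}=\det(I+2\Lambda A_{FF})^{-\theta/2}\,\E e^{-\tr AW^0}.
\end{equation}

\medskip
\noindent\textbf{The fractional part.}
Put $\Gamma_1=V^{-1/2}N$, and write $\Gamma=\Gamma_0+\kappa\Gamma_1$ with $\tr\Gamma_1^T\Gamma_0=0$. Let $C(\kappa)=\Gamma^T\Gamma$. Its leading coefficient $\Gamma_1^T\Gamma_1$ is positive definite. Given $(V,\Gamma_0)$, the density of $\kappa$ is proportional to
\[
\exp[j\kappa-\tr\{(2\Lambda)^{-1}C(\kappa)\}],\qquad j=\tr(\Lambda^{-1}R^TV^{1/2}\Gamma_1).
\]
Consequently, for $B\succeq0$,
\[
\det(I+2\Lambda B)^{-\theta/2}\,\E(e^{-\tr BC(\kappa)}\mid V,\Gamma_0)=\frac{\Phi_\theta\{B+(2\Lambda)^{-1}\}}{\Phi_\theta\{(2\Lambda)^{-1}\}} .
\]
By Lemma \ref{parab}, the right side is the transform of a probability law. Given $(V,\Gamma_0)$, draw $Y$ from this law, and set
\[
W=\begin{pmatrix}V&V^{1/2}\Gamma_0\\\Gamma_0^TV^{1/2}&Y\end{pmatrix}.
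\]
We have $V^{1/2}\Gamma=V^{1/2}\Gamma_0+\kappa N$. So \eqref{null} gives
\[
\tr AW^0=\tr A_{UU}V+2\tr(A_{FU}V^{1/2}\Gamma_0)+\tr A_{FF}C(\kappa).
\]
Conditioning on $(V,\Gamma_0)$ and taking $B=A_{FF}$ shows that $\E e^{-\tr AW}$ equals the right side of \eqref{bart}. This proves \eqref{goal}.
\end{proof}

\section{Proofs of Sufficiency}

\begin{proof}[Sufficiency in Theorems \ref{chain} and \ref{tree}]
Fix a rooted binary tree on the variables. For a node $v$, define:
\begin{itemize}
\item $H_v=\spn\{x_i:i\in S_v\}$;
\item $E_v$, the orthogonal projection of $\spn\{x_i:i\notin S_v\}$ onto $H_v$;
\item $N_v=H_v\ominus E_v$.
\end{itemize}
Then $\dim E_v=\rho(S_v)$, and $N_v$ is orthogonal to every $x_i$ with $i\notin S_v$.

Let $v$ have children $a$ and $b$, and put $K=E_a+E_b$. The space $N_a$ is orthogonal to $E_a$ and to $H_b$, and the same holds with $a$ and $b$ exchanged. Hence $H_v=K\oplus N_a\oplus N_b$ is an orthogonal sum. Vectors $x_i$ with $i\notin S_v$ are orthogonal to $N_a$ and $N_b$, so $E_v\subseteq K$.

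Suppose that $\nu$ is admissible for $(E_a,E_b,E_v)$ at every internal node. We show by induction that it is admissible for the family $\mathcal F_v$ consisting of $E_v$ and the lines $\spn(x_i)$, $i\in S_v$. At a leaf, this is F2 with $b=1$. At an internal node, use Lemma \ref{glue} to join $(E_a,E_b,E_v)$, which lies in $K$, with $\mathcal F_a$, which lies in $E_a\oplus N_a$, along $E_a$. The result lies in $K\oplus N_a$. Join it with $\mathcal F_b$, which lies in $E_b\oplus N_b$, along $E_b$. The resulting family contains $\mathcal F_v$. At the root, we conclude that $\nu$ is admissible for $\Sigma$.

For Theorem \ref{chain}, take the tree whose internal nodes are the initial segments of the ordering. Each internal node has a leaf as one child, so $\dim K\le w+1$. By F2, the hypothesis holds for $\nu\ge w$.

For Theorem \ref{tree} with $w=1$, we have $\dim K\le2$, and F2 gives $\nu\ge1$. For $w\ge2$, Lemma \ref{triple} gives $\nu\ge2w-2$.
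\end{proof}

\begin{proof}[Sufficiency in Theorems \ref{tw} and \ref{planar}]
Take a tree decomposition with bags of at most $w+1$ vertices. List the bags so that each one after the first is adjacent to an earlier one. For a set $B$ of variables, write $H_B$ for the span of their vectors.

Let $B$ be a bag, $U$ the union of the earlier bags, and $S=B\cap U$. Then $S$ lies in an earlier bag and separates $B\setminus S$ from $U\setminus S$. By the global Markov property of Gaussian graphical models (Lauritzen, 1996), $H_B\ominus H_S$ is orthogonal to $H_U\ominus H_S$.

For $\nu\ge w$, the pair $(H_S,H_B)$ is admissible by F2. By F1, we may add $H_S$ to the family of earlier bag spaces. Lemma \ref{glue} then adds $H_B$. Induction and F1 prove admissibility for $\Sigma$.

A planar graph on $p$ vertices has treewidth at most $3.182\sqrt p$ (Fomin and Thilikos, 2006). This gives the first claim of Theorem \ref{planar}.
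\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{blocks}]
For (a), let $E_3'$ be the projection of $E_3$ onto $E_1+E_2$. The triple $(E_1,E_2,E_3')$ is admissible by Lemma \ref{triple}, or by F2 when $w=1$. The pair $(E_3',E_3)$ is admissible by Lemma \ref{pair}, and it lies in $E_3'\oplus(E_1+E_2)^\perp$. Join the two along $E_3'$ by Lemma \ref{glue}.

For (b), apply Lemma \ref{pair} to $(E_1+E_2,E_3+E_4)$, and then F1.
\end{proof}

\section{Proofs of Necessity}

\begin{lemma}\label{nec}
Suppose that $\Sy(E_1)+\dots+\Sy(E_k)=\Sy(H)$, where $\dim H=b$. If $\nu$ is admissible for $(E_1,\dots,E_k)$, then $\nu\in\G_{b-1}$.
\end{lemma}

\begin{proof}
Choose $A_i^0\in\Sy_+(E_i)$ positive definite on $E_i$, and put $M=I+2\sum_iA_i^0$ on $H$. Reweight the law of $(W_i)$ by $\exp(-\sum_i\tr A_i^0W_i)$ and normalize. By analytic continuation of \eqref{fam}, the new law has characteristic function $\det(I+2iM^{-1}\sum_i\Xi_i)^{-\nu/2}$, for $\Xi_i\in\Sy(E_i)$.

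By assumption, there is a linear map $\Xi\mapsto(\Xi_i)$ on $\Sy(H)$ with $\sum_i\Xi_i=\Xi$. The image of the new law under the adjoint map has characteristic function $\det(I+2iM^{-1}\Xi)^{-\nu/2}$. Theorem \ref{gind} applies.
\end{proof}

In each proof below we construct a singular matrix $\Sigma_0$ to which Lemma \ref{nec} applies, and positive definite matrices $\Sigma_\varepsilon\to\Sigma_0$ in the class. By F3, a value of $\nu$ that is inadmissible for $\Sigma_0$ is inadmissible for $\Sigma_\varepsilon$ when $\varepsilon$ is small. Unless stated otherwise, $\Sigma_\varepsilon=\Sigma_0+\varepsilon I$, which has the same cut ranks as $\Sigma_0$. We write $xy$ for the symmetric tensor product of two vectors.

\begin{proof}[Necessity in Theorem \ref{chain}]
Let $z_1,\dots,z_w,u$ be orthonormal. List first the vectors $z_i$ and $z_i+z_j$ for $i<j$, then $u$, and then the vectors $z_i+u$. There are $(w+1)(w+2)/2$ vectors, and their squares span all symmetric tensors on a space of dimension $w+1$.

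At a cut before $u$, the earlier vectors lie in $\spn(z_1,\dots,z_w)$. At a cut after $u$, the later vectors lie in $\spn(z_1+u,\dots,z_w+u)$. Hence all these cut ranks are at most $w$. Lemma \ref{nec} gives $\nu\in\G_w$.
\end{proof}

\begin{proof}[Necessity in Theorems \ref{tree} and \ref{blocks}]
Let $Z_1,Z_2,Z_3$ be mutually orthogonal spaces of dimension $\lfloor w/2\rfloor$. If $w$ is odd, let $\ell_1,\ell_2,\ell_3$ be distinct lines in a plane $\Pi$ orthogonal to them. If $w$ is even, let $\Pi$ and the $\ell_i$ be zero. Put
\[
E_1=Z_2+Z_3+\ell_1,\qquad E_2=Z_1+Z_3+\ell_2,\qquad E_3=Z_1+Z_2+\ell_3 .
\]
These spaces have dimension $w$, and their sum $H$ has dimension $\lceil3w/2\rceil$.

The space $\sum_i\Sy(E_i)$ contains every product $Z_iZ_j$. It contains $Z_i\Pi$, because $Z_i$ occurs together with two of the lines. It contains $\Sy(\Pi)$, which is spanned by the squares of the three lines. Hence it equals $\Sy(H)$. Lemma \ref{nec} proves necessity in Theorem \ref{blocks}(a).

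For Theorem \ref{tree}, choose in each $E_i$ a group of vectors whose squares span $\Sy(E_i)$. Take a tree that first separates group 1 from the rest, then separates groups 2 and 3, and is arbitrary within groups. For every node, $S_v$ or its complement lies within one group, so $\rho(S_v)\le w$. Lemma \ref{nec} gives $\nu\in\G_{\lceil3w/2\rceil-1}$. The value $\lceil3w/2\rceil-1$ is $1,2,4$ for $w=1,2,3$, which matches the sufficient conditions.

For Theorem \ref{blocks}(b), let $a_1,\dots,a_w,b_1,\dots,b_w$ be orthonormal. Take the four spaces spanned by the lists $(a_i)$, $(b_i)$, $(a_i+b_i)$ and $(a_i+i\,b_i)$, where $i=1,\dots,w$. Modulo the first two spaces of tensors, the last two supply $a_ib_j+a_jb_i$ and $j\,a_ib_j+i\,a_jb_i$. These span all products $a_ib_j$. Lemma \ref{nec} gives $\nu\in\G_{2w-1}$.
\end{proof}

\begin{proof}[Necessity in Theorems \ref{tw} and \ref{planar}]
For Theorem \ref{tw}, let $X_1,\dots,X_{w+1}$ be independent standard normal variables. For $i<j$, put $X_{ij}=X_i+X_j+\sqrt\varepsilon\,\xi_{ij}$, with independent standard normal $\xi_{ij}$. The precision graph has a tree decomposition with bags $\{1,\dots,w+1\}$ and $\{i,j,ij\}$. Its treewidth is therefore at most $w$ when $w\ge2$. At $\varepsilon=0$, the squares of the variables span all symmetric tensors in dimension $w+1$. Hence $\nu\in\G_w$.

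For Theorem \ref{planar}, let $k$ be the largest integer with $k(k+1)/2\le p$. Then $k-1>\sqrt{2p}-5/2$. Let $X_{11},\dots,X_{kk}$ be independent standard normal variables, and for $1\le i<j\le k$ put
\[
X_{ij}=X_{i,j-1}+X_{i+1,j}+\sqrt\varepsilon\,\xi_{ij}.
\]
The precision graph is a subgraph of the triangular lattice, so it is planar. At $\varepsilon=0$, the variable $X_{ij}$ is a linear combination of $X_{ii},\dots,X_{jj}$, with coefficient one at both ends. By induction on $j-i$, the squares of the $X_{ij}$ span all products $X_{ii}X_{jj}$. Lemma \ref{nec} gives $\nu\in\G_{k-1}$. Adding independent variables raises the dimension to $p$ and preserves both planarity and inadmissibility.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Akaike, H. (1974). Stochastic theory of minimal realization. \emph{IEEE Trans. Automat. Control} 19, 667--674.

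Bapat, R. B. (1989). Infinite divisibility of multivariate gamma distributions and M-matrices. \emph{Sankhy\=a A} 51, 73--78.

Br\"and\'en, P. (2012). Solutions to two problems on permanents. \emph{Linear Algebra Appl.} 436, 53--58.

Colin de Verdi\`ere, Y. (1998). Multiplicities of eigenvalues and tree-width of graphs. \emph{J. Combin. Theory B} 74, 121--146.

Dawid, A. P. and Lauritzen, S. L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. \emph{Ann. Statist.} 21, 1272--1317.

E.-Nagy, M., Laurent, M. and Varvitsiotis, A. (2014). Forbidden minor characterizations for low-rank optimal solutions to semidefinite programs over the elliptope. \emph{J. Combin. Theory B} 108, 40--80.

Faraut, J. and Kor\'anyi, A. (1994). \emph{Analysis on Symmetric Cones}. Oxford University Press.

Fomin, F. V. and Thilikos, D. M. (2006). New upper bounds on the decomposability of planar graphs. \emph{J. Graph Theory} 51, 53--81.

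Gindikin, S. G. (1975). Invariant generalized functions in homogeneous domains. \emph{Funct. Anal. Appl.} 9, 50--52.

Gouri\'eroux, C., Jasiak, J. and Sufana, R. (2009). The Wishart autoregressive process of multivariate stochastic volatility. \emph{J. Econometrics} 150, 167--181.

Graczyk, P., Ma{\l}ecki, J. and Mayerhofer, E. (2018). A characterization of Wishart processes and Wishart distributions. \emph{Stochastic Process. Appl.} 128, 1386--1404.

Griffiths, R. C. (1984). Characterization of infinitely divisible multivariate gamma distributions. \emph{J. Multivariate Anal.} 15, 13--20.

Jensen, D. R. (1970). The joint distribution of traces of Wishart matrices and some applications. \emph{Ann. Math. Statist.} 41, 133--145.

Krishnamoorthy, A. S. and Parthasarathy, M. (1951). A multivariate gamma-type distribution. \emph{Ann. Math. Statist.} 22, 549--557.

Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.

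Letac, G. and Massam, H. (2007). Wishart distributions for decomposable graphs. \emph{Ann. Statist.} 35, 1278--1323.

Oum, S. and Seymour, P. (2006). Approximating clique-width and branch-width. \emph{J. Combin. Theory B} 96, 514--528.

R\"osler, M. (2007). Bessel convolutions on matrix cones. \emph{Compos. Math.} 143, 749--779.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 139--145.

Royen, T. (2016). A note on the existence of the multivariate gamma distribution. arXiv:1606.04747.

Salazar, D. S. P. (2026). Bounded treewidth and complete monotonicity for Scott--Sokal spanning-tree polynomials. arXiv:2606.26275.

Scott, A. D. and Sokal, A. D. (2014). Complete monotonicity for inverse powers of some combinatorially defined polynomials. \emph{Acta Math.} 213, 323--392.

Vere-Jones, D. (1997). Alpha-permanents and their applications to multivariate gamma, negative binomial and ordinary binomial distributions. \emph{New Zealand J. Math.} 26, 125--149.

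Wei, D. (2026). Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity. arXiv:2609.31592.
}

\end{document}
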